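\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\newcommand{\ad}{\mathrm{ad}}

\title[Twists and co-Hopfian virtually free groups]{Twists and elementary equivalence of co-Hopfian virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Andr\'e's theorem that $\forall\exists$-equivalent co-Hopfian finitely generated virtually free groups are isomorphic. Starting from a splitting as a finite graph of finite groups, it uses only basic Bass--Serre theory. The same argument shows that these groups are homogeneous and prime.
\end{abstract}

\maketitle

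\section{Introduction}

In this note, a \emph{virtually free} group is a finitely generated group in which some subgroup of finite index is free. A group is \emph{co-Hopfian} if it is not isomorphic to any of its proper subgroups. The groups $\mathrm{GL}_2(\mathbb{Z})$ and $S_3\ast_{S_2}S_3$ have both properties. First-order logic does not detect the rank of a non-abelian free group \cite{Sel06,KM06}, but Andr\'e showed that it does tell co-Hopfian virtually free groups apart \cite[Theorem~1.1]{And21}. Our purpose is to give a simpler proof of this result.

\begin{te}[Andr\'e]\label{main}
For co-Hopfian virtually free groups $G$ and $G'$, each of these conditions implies the other two:
\begin{enumerate}
\item $G$ and $G'$ satisfy the same $\forall\exists$-sentences;
\item $G$ and $G'$ satisfy the same first-order sentences;
\item $G\simeq G'$.
\end{enumerate}
\end{te}

The proof in \cite{And21} has two parts. One shows that $G$ is \emph{rigid}, meaning that an endomorphism which restricts to a conjugation on each finite subgroup is an automorphism. It relies on Moioli's characterization of co-Hopfian virtually free groups \cite{Moi13}, on trees of cylinders \cite{GL11}, and on an induction over the orders of edge groups. The other part embeds $G$ into $G'$. It controls all non-injective homomorphisms $G\to G'$ by means of folding sequences and of the cocompactness of the action of $\mathrm{Aut}(G)$ on a deformation space.

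We need none of these tools. For rigidity, we correct the endomorphism one edge at a time. Each correction is the inverse of a twist of a one-edge splitting, and the twist is invertible because it is injective and $G$ is co-Hopfian. The second part is bypassed: $\forall\exists$-equivalence directly provides homomorphisms $G\to G'$ and $G'\to G$ such that rigidity applies to a power of either composite.

A few more lines give the following.

\begin{te}\label{second}
Every co-Hopfian virtually free group is $\forall\exists$-homogeneous and prime.
\end{te}

Homogeneity is \cite[Theorem~1.2]{And21}. Primeness is stated there when $\mathrm{Out}(G)$ is finite, although the general case can also be read from Andr\'e's proof of homogeneity. We do not revisit his results on existential formulas for groups with $\mathrm{Out}(G)$ finite.

Several ingredients come from earlier work. The rigidity statement and Lemma~\ref{hnn}, which we reprove, are Proposition~4.7 and Lemma~4.1 of \cite{And21}. Sentences that keep finite subgroups non-conjugate appear in \cite{And19}, and the idea of taking a power of an endomorphism that permutes their conjugacy classes is used for homogeneity in \cite[Section~5.2]{And21}. Conjugating one side of a splitting is a classical way to build self-embeddings; see \cite{DP03,Moi13} for co-Hopf criteria in terms of splittings. For virtually free groups, Lemma~\ref{twist} could also be deduced from Moioli's criterion. Finally, our main step, the factorization in Proposition~\ref{rigid}, is an analogue for endomorphisms of Levitt's description by twists and bitwists of the automorphisms of a graph of groups that are inner on vertex groups \cite[Proposition~2.2]{Lev05}.

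\section{Preliminaries}

\subsection{Model theory}

Formulas are in the language of groups and have no parameters. Bold letters denote finite tuples. A \emph{$\forall\exists$-formula} has the form $\forall\bm{y}\,\exists\bm{z}\ \chi(\bm{x},\bm{y},\bm{z})$ with $\chi$ quantifier-free, and \emph{$\exists\forall$-formulas} are defined likewise. Negation exchanges these two classes, so groups with the same $\forall\exists$-sentences also have the same $\exists\forall$-sentences.

A group $G$ is \emph{$\forall\exists$-homogeneous} if any two tuples satisfying the same $\forall\exists$-formulas lie in one $\mathrm{Aut}(G)$-orbit. It is \emph{prime} if it has an elementary embedding, that is, a map preserving all formulas, into each group with the same first-order theory.

\subsection{Splittings and twists}\label{splittings}

We use Bass--Serre theory as in \cite{Ser80}. By a \emph{splitting} of $G$ we always mean a decomposition as a finite graph of groups with \emph{finite edge groups}. It need not be minimal or reduced. The stabilizer of a vertex or edge $x$ of the Bass--Serre tree is denoted by $G_x$.

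Write $\ad(g)$ for the map $x\mapsto gxg^{-1}$. An endomorphism of $G$ is \emph{inner on} a subgroup $H$ if it agrees on $H$ with $\ad(g)$ for some $g\in G$. It is then inner on all subgroups and conjugates of $H$. If an endomorphism $\phi$ and an automorphism $\tau$ are both inner on $H$, then so is $\tau^{-1}\phi$. Indeed, $\phi=\ad(g)\circ\tau$ on $H$ for some $g$, whence $\tau^{-1}\phi=\ad(\tau^{-1}(g))$ on $H$.

Consider a splitting of $G$ with one edge. Choose an edge $e=[v,w]$ of its tree, and put $A=G_v$, $B=G_w$ and $C=G_e$. For any $z\in G$ centralizing $C$, the \emph{twist by $z$} is the following endomorphism $\tau$ of $G$.
\begin{itemize}
\item If $w\notin Gv$, then $G=A\ast_C B$. Let $\tau$ be the identity on $A$ and $\ad(z)$ on $B$.
\item Otherwise, choose $t$ with $w=tv$. Then $G=\langle A,t\mid t^{-1}ct=\alpha(c),\ c\in C\rangle$ for an embedding $\alpha:C\to A$, and $B=tAt^{-1}$. Let $\tau$ be the identity on $A$, and $\tau(t)=zt$.
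\end{itemize}
In both cases $\tau$ is the identity on $A$ and $\ad(z)$ on $B$, so it is inner on every vertex stabilizer. Since $z$ is not required to lie in $A$ or $B$, a twist need not be an automorphism.

\subsection{Tuples generating finite subgroups}\label{tuples}

For $N\geq 1$, let $X_N(G)$ be the set of $N$-tuples of $G$ that generate a finite subgroup, taken up to simultaneous conjugation. A homomorphism $\phi:G\to G'$ induces a map $\phi_*:X_N(G)\to X_N(G')$, and $(\psi\phi)_*=\psi_*\phi_*$.

A virtually free group $G$ has a splitting with finite vertex groups \cite{KPS73}. In particular, it is finitely presented. A finite subgroup fixes a vertex of the Bass--Serre tree, so it is conjugate into one of finitely many finite groups. Hence the finite subgroups of $G$ have bounded order, and $X_N(G)$ is finite for all $N$.

\section{Rigidity of co-Hopfian groups}

\subsection{Splittings with one edge}

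In the next two lemmas, $G$ has a one-edge splitting, with the notation of Subsection~\ref{splittings}.

\begin{lemme}\label{hnn}
If $G$ is co-Hopfian and the splitting is an HNN extension, then $C$ and $\alpha(C)$ are not conjugate in $A$.
\end{lemme}

\begin{proof}
Otherwise, multiplying $t$ on the right by an element of $A$, we arrange that $\alpha(C)=C$. Let $m\geq1$ be the order of $\alpha$ in $\mathrm{Aut}(C)$. The identity of $A$ extends to an endomorphism with $t\mapsto t^{m+1}$. This takes reduced words to reduced words, so it is injective by Britton's lemma. It is not onto, since the exponent sum of $t$ is divisible by $m+1$ on its image.
\end{proof}

\begin{lemme}\label{twist}
If $G$ is co-Hopfian, then every twist is an automorphism.
\end{lemme}

\begin{proof}
It suffices to show that the twist $\tau$ by $z$ is injective. The Bass--Serre tree $T$ has the following property:
\begin{equation}\tag{$*$}\label{star}
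\text{two edges at a vertex $x$ with equal stabilizers lie in the same $G_x$-orbit.}
\end{equation}
For an amalgam, the edges at $x$ form a single $G_x$-orbit. For an HNN extension, we may take $x=v$. There are then two orbits, represented by $e$ and $t^{-1}e$, whose stabilizers $C$ and $\alpha(C)$ are not conjugate in $A$ by Lemma~\ref{hnn}.

Define a $\tau$-equivariant map $f$ on the vertices of $T$ by
\[f(gv)=\tau(g)v,\qquad f(gw)=\tau(g)zw.\]
This is well defined because $\tau(A)$ fixes $v$, $\tau(B)$ fixes $zw$, and $\tau(t)v=zw$ in the HNN case. Send each edge to the segment joining the images of its endpoints.

The segment $f(e)=[v,zw]$ is not a point: if $v=zw$, we are in the HNN case, and $zt$ is an element of $A$ conjugating $\alpha(C)$ to $C$, contrary to Lemma~\ref{hnn}. The group $C$ fixes both ends of this segment, and all edge stabilizers of $T$ have the same finite order. So every edge of $f(e)$ has stabilizer exactly $C$. By equivariance, the image of any edge $\varepsilon$ is a non-degenerate segment, each edge of which has stabilizer $\tau(G_\varepsilon)$.

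Let $\varepsilon,\varepsilon'$ be edges starting at a vertex $x$, and suppose that $f(\varepsilon)$ and $f(\varepsilon')$ start with the same edge $\eta$. Then $\tau(G_\varepsilon)=G_\eta=\tau(G_{\varepsilon'})$. As $\tau$ is injective on $G_x$, we get $G_\varepsilon=G_{\varepsilon'}$, and \eqref{star} gives $g\in G_x$ with $\varepsilon'=g\varepsilon$. Now $\tau(g)$ fixes $f(x)$ and carries $f(\varepsilon)$ to $f(\varepsilon')$, so $\tau(g)\in G_\eta=\tau(G_\varepsilon)$. Hence $g\in G_\varepsilon$ and $\varepsilon'=\varepsilon$.

Thus $f$ takes non-trivial paths without backtracking to non-trivial paths without backtracking, and so is injective on vertices. If $\tau(g)=1$, then $f(gv)=f(v)$. Therefore $g\in A$, and $g=\tau(g)=1$.
\end{proof}

\subsection{Arbitrary splittings}

In the following induction the group stays fixed, and only its splitting changes.

\begin{prop}\label{rigid}
Let $\Delta$ be a splitting of a co-Hopfian group $G$. An endomorphism $\phi$ of $G$ that is inner on each vertex group of $\Delta$ is an automorphism.
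\end{prop}

\begin{proof}
We argue by induction on the number of edges of $\Delta$. If there is none, $\phi$ is an inner automorphism. Otherwise, let $e=[v,w]$ be an edge of the Bass--Serre tree $T$. After composing $\phi$ with an inner automorphism, we may assume that it is the identity on $G_v$.
\begin{itemize}
\item If $w\notin Gv$, put $H=\langle G_v,G_w\rangle$, and choose $z$ such that $\phi=\ad(z)$ on $G_w$.
\item If $w=tv$, put $H=\langle G_v,t\rangle$ and $z=\phi(t)t^{-1}$. Again $\phi=\ad(z)$ on $G_w=tG_vt^{-1}$.
\end{itemize}
On $G_e=G_v\cap G_w$, the map $\phi$ is both the identity and $\ad(z)$. So $z$ centralizes $G_e$.

Collapse all edges of $T$ outside the orbit of $e$. We get a one-edge splitting with edge group $G_e$, in which the endpoints of $e$ have stabilizers $A\supset G_v$ and $B\supset G_w$. Let $\tau$ be its twist by $z$, where in the second case we use the given $t$ as stable letter. By construction, $\tau$ agrees with $\phi$ on $H$. It is inner on every vertex stabilizer of $T$, as each of these lies in a conjugate of $A$ or $B$. By Lemma~\ref{twist}, it is an automorphism. Consequently, $\tau^{-1}\phi$ is inner on every vertex stabilizer of $T$, and is the identity on $H$.

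Now return to $T$ and collapse the orbit of $e$ instead. The resulting splitting has one edge fewer than $\Delta$, and each of its vertex stabilizers is a conjugate of $H$ or a vertex stabilizer of $T$. By induction $\tau^{-1}\phi$ is an automorphism, and so is $\phi$.
\end{proof}

\begin{co}\label{criterion}
Let $G$ be a co-Hopfian virtually free group whose finite subgroups have order at most $N$. If $\phi$ is an endomorphism of $G$ and $\phi_*$ is injective on $X_N(G)$, then $\phi$ is an automorphism.
\end{co}

\begin{proof}
Since $X_N(G)$ is finite, $\phi_*^m$ is the identity for some $m\geq1$. The elements of any finite subgroup can be listed in an $N$-tuple, with repetitions if necessary, so $\phi^m$ is inner on every finite subgroup. Proposition~\ref{rigid}, applied to a splitting with finite vertex groups, shows that $\phi^m$ is bijective. Hence $\phi$ is bijective.
\end{proof}

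\section{Proofs of the main results}

\subsection{Elementary equivalence}

Let $G=\langle\bm{s}\mid\Sigma(\bm{s})=1\rangle$ be a finite presentation of a virtually free group, and let $N\geq 1$. Choose $N$-tuples of words $\bm{a}_1,\ldots,\bm{a}_r$ such that $\bm{a}_1(\bm{s}),\ldots,\bm{a}_r(\bm{s})$ represent each element of $X_N(G)$ exactly once. Consider the universal formula
\[\theta(\bm{x}):\qquad \forall y\ \Big(\Sigma(\bm{x})=1\ \wedge\ \bigwedge_{i\neq j}y\,\bm{a}_i(\bm{x})\,y^{-1}\neq\bm{a}_j(\bm{x})\Big),\]
in which an inequation between tuples stands for the disjunction of the inequations between their coordinates. A tuple $\bm{g}$ in a group $G'$ satisfies $\theta$ exactly when $\bm{s}\mapsto\bm{g}$ defines a homomorphism $\phi:G\to G'$ for which $\phi_*:X_N(G)\to X_N(G')$ is injective. In particular, $\theta(\bm{s})$ holds in $G$.

\begin{proof}[Proof of Theorem~\ref{main}]
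The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Assume (1), and let $N$ bound the orders of the finite subgroups of both $G$ and $G'$. The $\exists\forall$-sentence $\exists\bm{x}\,\theta(\bm{x})$ holds in $G$, hence in $G'$. So there is a homomorphism $\phi:G\to G'$ with $\phi_*$ injective on $X_N(G)$. By symmetry, there is a homomorphism $\psi:G'\to G$ with $\psi_*$ injective on $X_N(G')$. By Corollary~\ref{criterion}, both $\psi\phi$ and $\phi\psi$ are automorphisms. Therefore $\phi$ is an isomorphism.
\end{proof}

\subsection{Homogeneity and prime models}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $G$ be co-Hopfian and virtually free, and let $N$ bound the orders of its finite subgroups. By Corollary~\ref{criterion}, the tuples of $G$ satisfying $\theta$ form the $\mathrm{Aut}(G)$-orbit of $\bm{s}$. Write an arbitrary tuple of $G$ as $\bm{u}=\bm{b}(\bm{s})$, where $\bm{b}$ is a tuple of words. Its orbit is then defined by $\exists\bm{x}\,(\theta(\bm{x})\wedge\bm{z}=\bm{b}(\bm{x}))$, an $\exists\forall$-formula in $\bm{z}$. Any tuple satisfying the same $\forall\exists$-formulas as $\bm{u}$ satisfies this formula too, which proves $\forall\exists$-homogeneity.

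Let $G'$ have the same first-order theory as $G$. Some tuple $\bm{g}$ of $G'$ satisfies $\theta$, and $\bm{s}\mapsto\bm{g}$ defines a homomorphism $\phi:G\to G'$. If $\bm{u}=\bm{b}(\bm{s})$ satisfies a formula $\chi$ in $G$, then so does its whole orbit. The sentence $\forall\bm{x}\,(\theta(\bm{x})\Rightarrow\chi(\bm{b}(\bm{x})))$ therefore holds in $G$, hence in $G'$. So $\phi(\bm{u})=\bm{b}(\bm{g})$ satisfies $\chi$ in $G'$, and $\phi$ is elementary.
\end{proof}

\end{document}
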